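# Dynamic Pricing and Advertising at the Regret Rate of Pricing Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrawal, Feng and Tang study a seller who learns a posted price and an advertising scheme from purchase decisions. They prove regret $O(T^{2/3}(m\log T)^{1/3})$ for $m$ qualities, i.i.d. types, and a known valuation that is linear in quality and Lipschitz in type. We prove regret $O(T^{2/3})$, which is optimal up to a constant. The bound holds for every quality space, arbitrary nonlinear dependence on quality, and adversarial types. Dropping the Lipschitz assumption costs at most a factor $O(\log^{1/3}T)$.

We also treat i.i.d. types with an unknown valuation function. Regret $\widetilde O(T^{2/3})$ remains achievable for valuations linear in quality. For unknown nonlinear valuations, polynomial dependence on $m$ is necessary and sufficient.

## 1. Model and results

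We use the model of [1], with values and prices normalized to $[0,1]$. The quality $\omega$ has a commonly known prior $\lambda$ on a standard Borel space $\Omega$. A customer of type $\theta\in[0,1]$ has value $v(\theta,\omega)\in[0,1]$. Throughout, $v$ is measurable in $\omega$ and **nondecreasing in $\theta$**.

An *offer* $(p,\phi)$ consists of a price and a signaling scheme. In round $t$, the seller announces an offer. Then a fresh quality $\omega_t\sim\lambda$ and a signal $\sigma_t\sim\phi_t(\cdot\mid\omega_t)$ are drawn. The customer buys ($a_t=1$) exactly when her posterior expected value is at least $p_t$. The seller observes $\sigma_t$ and $a_t$, but not $\theta_t$.

Let $r(\theta;p,\phi)=p\,\mathbb P\big(\mathbb E[v(\theta,\omega)\mid\sigma]\ge p\big)$. For a fixed sequence of types, the regret is
$$R_T=\sup_{p,\phi}\sum_{t=1}^T r(\theta_t;p,\phi)-\mathbb E\sum_{t=1}^T p_ta_t .$$
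For i.i.d. types from $F$, it is $T\cdot\mathrm{OPT}-\mathbb E\sum_t p_ta_t$, where $\mathrm{OPT}=\sup_{p,\phi}\mathbb E_{\theta\sim F}\,r(\theta;p,\phi)$. A bound for all fixed sequences implies the same bound for i.i.d. types.

### Previous results

To our knowledge, the best upper bounds are those of Agrawal, Feng and Tang [1]. They assume i.i.d. types and a known valuation that is monotone and affine in each argument and $L$-Lipschitz in type. They prove:

- $O(T^{2/3}(Lm\log T)^{1/3})$ for $m$ qualities;
- $O(T^{2/3}\log^{1/3}T+\sqrt{mT\log T})$ for additive valuations and equally spaced qualities;
- $O(T^{3/4}\log^{1/4}T)$ for arbitrary $\Omega\subseteq[0,1]$, under an additional condition that additive valuations satisfy.

They ask whether an efficient algorithm can achieve $\widetilde O(T^{2/3})$ for valuations nonlinear in quality. They also identify learning with an unknown $v$ as a separate problem. The lower bound $\Omega(T^{2/3})$, due to Kleinberg and Leighton [2], holds already for one quality and i.i.d. types.

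Results for related models do not give these guarantees. Bernasconi et al. [3] treat online persuasion with finitely many known types. Balcan, Pagare and Singh [4] study a different model with menus. Tullii et al. [5] and Xu and Wang [6] obtain $\widetilde O(T^{2/3})$ for contextual pricing with linear values and additive noise, where the price is chosen after an exogenous context is seen.

### New results

Define the variation
$$V=\sup_{\theta_0<\dots<\theta_k}\ \sum_{j=1}^k\|v(\theta_j,\cdot)-v(\theta_{j-1},\cdot)\|_\infty\in[0,\infty].$$
If $v$ is $L$-Lipschitz in type, then $V\le L$. If $|\Omega|=m$, then $V\le m$ by monotonicity.

**Theorem 1 (known valuation).** For every $\Omega$, $\lambda$ and $v$, there is an algorithm such that, for every sequence of types,
$$R_T\le 12\,\big(2+\ln(1+\min\{V,T\})\big)^{1/3}\,T^{2/3}.$$
In particular, $R_T\le 17\,T^{2/3}$ if $v$ is 1-Lipschitz in type. If $|\Omega|=m$, the algorithm runs in time $\mathrm{poly}(m,T)$, given the type grid of Lemma 4. In the 1-Lipschitz case this is the uniform grid.

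Thus the minimax regret in the setting of [1] is $\Theta(T^{2/3})$, uniformly in $m$, and their question on nonlinear valuations has a positive answer.

**Theorem 2 (unknown valuation).** Suppose types are i.i.d. and the seller knows neither $F$ nor $v$.

- **(A)** If $\Omega=[0,1]$, the prior is arbitrary, and $v$ is affine in quality, there is an algorithm with $R_T=O(T^{2/3}\log^{8/3}(2T))$.
- **(B)** If $|\Omega|=m\ge2$ and $v$ depends arbitrarily on quality, there is an algorithm with $R_T=O((mT)^{2/3}\log^{8/3}(mT))$.

No continuity in type is needed. For priors on $m$ points, both algorithms run in time $\mathrm{poly}(m,T)$.

**Theorem 3 (lower bound).** Let $2\le m\le T+1$. If $v$ is unknown, every algorithm has regret at least $(m-1)^{1/3}T^{2/3}/4608$ on some instance with $m$ qualities, uniform i.i.d. types, and a valuation that is 5-Lipschitz in type.

We use several established ideas. Direct signals come from [7]. Section 2 uses Tsallis regularization [8], with the exponent tuned as in [9], in a problem resembling mediator feedback [10]. Section 3 uses two-point posteriors, as in [1, 11], and a counting argument in the style of the eluder dimension [12]. Section 4 builds on the perturbed equal-revenue curves of [2].

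## 2. Known valuations: proof of Theorem 1

The algorithm of [1] forces the marginal buyer after each signal to lie exactly on a grid, which makes the grid grow with $m$. We require only that signal $i$ guarantee a sale to all types in grid cell $i$ or above. A one-sided loss estimator makes this guarantee sufficient.

Put $H=2+\ln(1+\min\{V,T\})$. If $T<H$, the bound is trivial. Otherwise set
$$K=\lceil (T/H)^{1/3}\rceil,\qquad \varepsilon=1/K .$$
Then $K\le T$ and $K\le2(T/H)^{1/3}$.

### 2.1 Direct offers

**Lemma 4.** There are an integer $N\le K\min\{V,K\}+2$, measurable functions $g_1\le\dots\le g_{N-1}$ on $\Omega$, and a map $j:[0,1]\to\{1,\dots,N-1\}$ with the following properties. For every $\theta$, we have $g_{j(\theta)}\le v(\theta,\cdot)$, and under every signaling scheme,
$$\mathbb P\Big(\mathbb E\big[v(\theta,\omega)-g_{j(\theta)}(\omega)\mid\sigma\big]>\varepsilon\Big)\le\varepsilon. \tag{1}$$

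*Proof.* If $V\le K$, let $s(\theta)$ be $K$ times the variation of $v$ over the types in $[0,\theta]$. Otherwise let $s(\theta)=K^2\,\mathbb E_\lambda v(\theta,\omega)$. In both cases $s$ is nondecreasing, with values in $[0,K\min\{V,K\}]$.

Let $J_1<\dots<J_{N-1}$ be the nonempty level sets of $\lfloor s\rfloor$. Define $j(\theta)$ by $\theta\in J_{j(\theta)}$, and let $g_i=\inf_{\theta\in J_i}v(\theta,\cdot)$. This infimum is a monotone limit along a sequence of types, so it is measurable.

In the first case, $v(\theta,\cdot)-g_{j(\theta)}\le\varepsilon$ everywhere. In the second, this nonnegative difference has prior mean at most $\varepsilon^2$, and (1) follows from Markov's inequality. ∎

For 1-Lipschitz $v$, one may use the upper bound 1 in place of $V$ and take $s(\theta)=K\theta$. Then $g_i=v((i-1)/K,\cdot)$.

Call an offer *direct* if its price lies in $\{0,\varepsilon,\dots,1\}$, its signals are $1,\dots,N$, and
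$$\mathbb E\big[(g_i(\omega)-p)\mathbf 1\{\sigma=i\}\big]\ge0\qquad(i<N). \tag{2}$$
Under a direct offer, type $\theta$ buys whenever $\sigma\le j(\theta)$. She may also buy after other signals.

The *profile* of a direct offer is the probability vector $y$ given by
$$y_i=p\,\mathbb P(\sigma=i)\quad(i<N),\qquad y_N=1-\sum_{i<N}y_i .$$
Let $Y$ be the convex hull of all profiles, and let $\overline Y$ be its closure.

**Lemma 5.** For every offer $(p,\phi)$ there is $y^*\in Y$ such that, for all $\theta$,
$$\sum_{i\le j(\theta)}y^*_i\ge r(\theta;p,\phi)-3\varepsilon .$$

*Proof.* If $p<\varepsilon$, any profile works. Otherwise choose a grid price $p'\in[p-2\varepsilon,p-\varepsilon]$. Replace each signal $\sigma$ by the least $i<N$ with $\mathbb E[g_i\mid\sigma]\ge p'$, or by $N$ if there is none. This gives a direct offer at price $p'$. Let $y^*$ be its profile.

Suppose type $\theta$ buys under the original offer and the event in (1) does not occur. Then the new signal is at most $j(\theta)$. Thus we lose at most $\varepsilon$ in probability and $2\varepsilon$ in price. ∎

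### 2.2 The algorithm

Set
$$\beta=\frac1H\le\frac12,\qquad \eta=\sqrt{\frac{2eHK^{2\beta-1}}{T}},\qquad \psi(y)=-\sum_{i=1}^N\frac{y_i^{1-\beta}}{\beta(1-\beta)} .$$
In round $t$, do the following.

1. Let $y_t$ minimize $\Phi_t(y)=\eta\sum_{s<t}\langle\hat\ell_s,y\rangle+\psi(y)$ over $\overline Y$. Choose $x_t\in Y$ with $\|x_t-y_t\|_1\le\varepsilon^2$.
2. Write $x_t$ as a finite mixture of profiles. Draw a direct offer from this mixture and announce it. Observe $\sigma_t$ and $a_t$.
3. Draw a private coin $B_t\sim\mathrm{Bernoulli}(p_t)$. Set $I_t=\sigma_t$ if $B_t=1$, and $I_t=N$ otherwise. Set $Z_t=1-B_ta_t$.
4. Partition $[0,1)$, from left to right, into half-open intervals $C_1,\dots,C_N$ of lengths $x_{t,1},\dots,x_{t,N}$. Draw $U_t$ uniformly from $C_{I_t}$ and set
$$\hat\ell_{t,i}=Z_t\,\frac{|C_i\cap[U_t,U_t+\varepsilon]|}{\varepsilon\,x_{t,i}},$$
with $\hat\ell_{t,i}=0$ when $x_{t,i}=0$.

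Write $\mathbb E_t$ for expectation given the past. Given the past, $I_t$ has law $x_t$, so $U_t$ is uniform on $[0,1)$. Also $\mathbb E_tZ_t=1-\mathbb E_t[p_ta_t]$.

**Lemma 6.** The estimator satisfies:

- (a) $0\le\hat\ell_{t,i}\le1/\max\{x_{t,i},\varepsilon\}$;
- (b) $\mathbb E_t\hat\ell_{t,i}\le\mathbf 1\{i>j(\theta_t)\}$;
- (c) $\mathbb E_t\langle x_t,\hat\ell_t\rangle\ge 1-\mathbb E_t[p_ta_t]-\varepsilon$.

*Proof.* (a) The overlap has length at most $\min\{x_{t,i},\varepsilon\}$.

(b) Each point lies in $[U_t,U_t+\varepsilon]$ with probability at most $\varepsilon$, so $\mathbb E_t\hat\ell_{t,i}\le1$. Now let $i\le j(\theta_t)$. If the overlap is positive, then $I_t\le i<N$. Hence $B_t=1$ and $\sigma_t\le j(\theta_t)$. The customer therefore buys, and $Z_t=0$.

(c) We have $\langle x_t,\hat\ell_t\rangle=Z_t$ unless $U_t>1-\varepsilon$, an event of probability $\varepsilon$. ∎

### 2.3 Regret

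We include the standard regularization bound for completeness.

**Lemma 7.** For every $y^*\in\overline Y$,
$$\sum_t\langle y_t-y^*,\hat\ell_t\rangle\le\frac{2N^\beta}{\eta\beta}+\frac\eta2\sum_{t,i}y_{t,i}^{1+\beta}\hat\ell_{t,i}^2 .$$

*Proof.* Ignore coordinates that vanish on all of $\overline Y$. The other coordinates of $y_t$ are positive, because $\psi$ has slope $-\infty$ at zero.

Let $d_i=y_{t,i}-y_{t+1,i}$, and let $\Gamma_i\ge0$ be the $i$th summand of the Bregman divergence $D_\psi(y_{t+1},y_t)$. First-order optimality of $y_t$ gives
$$\Phi_{t+1}(y_{t+1})-\Phi_t(y_t)\ge\eta\langle y_t,\hat\ell_t\rangle-\sum_i(\eta\hat\ell_{t,i}d_i-\Gamma_i).$$
If $d_i\le0$, the $i$th term of the last sum is nonpositive. If $d_i>0$, then $\Gamma_i\ge\frac12y_{t,i}^{-1-\beta}d_i^2$, since $\partial_i^2\psi(y)=y_i^{-1-\beta}$. In either case the term is at most $\frac12\eta^2y_{t,i}^{1+\beta}\hat\ell_{t,i}^2$.

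Sum over $t$, and use $\Phi_{T+1}(y_{T+1})\le\Phi_{T+1}(y^*)$ and $-2N^\beta/\beta\le\psi\le0$. ∎

Let $M_i=\max\{x_{t,i},\varepsilon\}$, so that $y_{t,i}\le2M_i$. Lemma 6(a,b) gives $\mathbb E_t\hat\ell_{t,i}^2\le1/M_i$. Hence
$$\sum_iy_{t,i}^{1+\beta}\,\mathbb E_t\hat\ell_{t,i}^2\le\sum_i2y_{t,i}M_i^{\beta-1}\le2K^{1-\beta}.$$
Moreover, $N/K\le2+\min\{V,T\}\le e^H$, so $N^\beta\le eK^\beta$. Lemma 7 now yields
$$\mathbb E\sum_t\langle y_t-y^*,\hat\ell_t\rangle\le\frac{2eHK^\beta}{\eta}+\eta TK^{1-\beta}=2\sqrt{2eHKT}. \tag{3}$$

Fix an offer and take $y^*$ from Lemma 5. By Lemma 6(b),
$$\mathbb E\langle y^*,\hat\ell_t\rangle\le1-r(\theta_t;p,\phi)+3\varepsilon .$$
By Lemma 6(a,c) and $\|x_t-y_t\|_1\le\varepsilon^2$,
$$\mathbb E\langle y_t,\hat\ell_t\rangle\ge1-\mathbb E[p_ta_t]-2\varepsilon .$$
Substituting into (3) proves the bound:
$$R_T\le\frac{5T}{K}+2\sqrt{2eHKT}\le(5+4\sqrt e)H^{1/3}T^{2/3}\le12H^{1/3}T^{2/3}.$$

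### 2.4 Computation

Let $|\Omega|=m$. Introduce nonnegative variables $w_p$ and $z_{p,i,\omega}$, where $p$ ranges over the price grid, subject to
$$\sum_pw_p=1,\qquad\sum_iz_{p,i,\omega}=w_p\lambda(\omega),\qquad\sum_\omega z_{p,i,\omega}(g_i(\omega)-p)\ge0\quad(i<N).$$
The set $Y$ is the image of this polytope under the map $y_i=\sum_{p,\omega}p\,z_{p,i,\omega}$ for $i<N$. A feasible point specifies the mixture in step 2: choose $p$ with probability $w_p$, and use $\phi(i\mid\omega)=z_{p,i,\omega}/(w_p\lambda(\omega))$.

Since $\Phi_t$ is 1-strongly convex, it suffices to minimize it to additive error $\varepsilon^4/(2N)$. This is a convex program of polynomial size. Theorem 1 follows. ∎

**Remark (continuous qualities).** Suppose $\Omega$ has a partition into $\mathrm{poly}(T)$ cells on which every $v(\theta,\cdot)$ oscillates by at most $1/T$. Given the cell probabilities and conditional mean values, we can run the finite algorithm on the cells. Any scheme can be simulated by resampling the quality within its cell, which changes posterior values by at most $1/T$. The regret therefore increases by at most 1.

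**Remark (price caps).** The learning model of [1] caps prices instead of values. The first construction in Lemma 4 does not use $v\le1$. So with prices capped at 1, Theorem 1 holds for all nonnegative integrable valuations, with $V$ in place of $\min\{V,T\}$.

## 3. Unknown valuations: proof of Theorem 2

Because types are ordered, each quantile of the posterior value is affine in the posterior. We keep a confidence set for each quantile, plan optimistically, and explore by a random discount.

### 3.1 Setup

Each signal we use has coordinates $(c,q)$, where $c$ is one of $n$ *charts* and $q\in[0,1]$.

- In case (A), $n=1$ and $q$ is the posterior mean.
- In case (B), the charts are the $n=\binom m2$ pairs of qualities. We use only posteriors supported on a pair $c$, and $q$ is the probability of its second element.

In both cases, the posterior value $v_c(\theta,q)$ is affine in $q$ and nondecreasing in $\theta$. We suppress $c$ when it is clear. Let $D(q,z)=\mathbb P_\theta(v_c(\theta,q)\ge z)$ for $z\in\mathbb R$. Set
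$$\zeta=1/T,\qquad\Lambda=20\ln(2nT),\qquad\varepsilon=(n\Lambda^5/T)^{1/3}.$$
We will prove $R_T=O(\varepsilon\Lambda T)$, which gives both parts of the theorem. We may assume $\varepsilon\le1$. Since $\Lambda>13$, we have
$$\varepsilon^2\ge8\zeta,\qquad\varepsilon\ge4\lceil\Lambda\rceil\zeta. \tag{4}$$

A *level* is a number $\alpha\in\{\zeta,2\zeta,\dots,1\}$. Choose types $\theta_\alpha$, nonincreasing in $\alpha$, with $\mathbb P(\theta>\theta_\alpha)\le\alpha\le\mathbb P(\theta\ge\theta_\alpha)$. The affine functions $Q_\alpha=v_c(\theta_\alpha,\cdot)$ satisfy
$$z\le Q_\alpha(q)\ \Rightarrow\ D(q,z)\ge\alpha,\qquad z>Q_\alpha(q)\ \Rightarrow\ D(q,z)\le\alpha. \tag{5}$$

Let $\mathcal L$ be the set of affine functions whose values at 0 and 1 lie in $\{0,\zeta,\dots,1\}$. Rounding up gives $g_\alpha\in\mathcal L$ with $g_\alpha-\zeta\le Q_\alpha\le g_\alpha$. Let $\mathcal L'=\mathcal L\cup(\mathcal L-\zeta)$. A *wedge* is a set
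$$W(g,h)=\{(q,z):g(q)<z\le h(q)\},\qquad g,h\in\mathcal L'.$$

### 3.2 The algorithm

Each round $s$ produces a record $(c_s,q_s,z_s,a_s)$. For a given chart, let $N_t(W)$ count the rounds $s<t$ on that chart with $(q_s,z_s)\in W$. Let $A_t(W)$ count the sales among them.

Call $g\in\mathcal L$ *plausible for $\alpha$* on that chart at time $t$ if, for every $h\in\mathcal L'$,
$$A_t(W)\le\alpha N_t(W)+\sqrt{\Lambda N_t(W)}\quad\text{for }W=W(g,h),$$
$$A_t(W)\ge\alpha N_t(W)-\sqrt{\Lambda N_t(W)}\quad\text{for }W=W(h,g-\zeta).$$
Let $\overline D_t(q,p)$ be the largest level $\alpha$ such that every level $\alpha'\le\alpha$ has a plausible $g$ with $g(q)\ge p$. Set it to 0 if there is no such level.

In round $t$, do the following.

1. Choose $\bar p_t\in\{0,\zeta,\dots,1\}$ and a scheme $\phi_t$ that maximize $\bar p_t\,\mathbb E[\overline D_t(q,\bar p_t)]$ to within $\zeta$. The expectation is over the signal $(c,q)$.
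2. Independently draw a discount $\delta_t$ with density $f(b)=\varepsilon/(\varepsilon+b)^2$ on $[0,\infty)$.
3. Set $z_t=\bar p_t-\delta_t$, and offer $\phi_t$ at price $p_t=\max\{z_t,0\}$.

The price is chosen before the quality is drawn, as the model requires. Given the past and $(c_t,q_t,z_t)$, a sale has probability $D(q_t,z_t)$. This also holds for $z_t<0$.

For a finitely supported prior, step 1 takes polynomial time. At each price, every set $\{q:\overline D_t(q,p)\ge\alpha\}$, including $\alpha=0$, is a union of polynomially many closed intervals. Use one signal for each chart, value of $\alpha$, and interval. Requiring its posterior to lie in that interval is a linear constraint, so planning is a linear program.

### 3.3 Concentration and optimism

Let $\pi_s(W)=\int f(b)\mathbf 1\{(q_s,\bar p_s-b)\in W\}\,db$. Let $\mathcal E$ be the event that, for all charts, wedges and times $t\le T$,
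$$\Big|A_t(W)-\sum_{s\text{ counted by }N_t(W)}D(q_s,z_s)\Big|\le\sqrt{\Lambda N_t(W)}, \tag{6}$$
$$\sum_{s<t:\ c_s=c}\pi_s(W)\le2N_t(W)+\Lambda. \tag{7}$$

Fix a chart and a wedge. Apply Azuma–Hoeffding to the first $k$ visits, for each $k\le T$. This shows that (6) fails with probability at most $2Te^{-2\Lambda}$.

A Bernoulli variable $X$ with mean $\pi$ satisfies $\mathbb Ee^{-X}\le e^{-\pi/2}$. Hence $\exp(\frac12\sum_s\pi_s(W)-N_t(W))$, with the sum as in (7), is a supermartingale. By Ville's inequality, (7) fails with probability at most $e^{-\Lambda/2}$.

There are at most $64T^4$ wedges, so a union bound gives $\mathbb P(\mathcal E)\ge1-1/T$.

**Lemma 8.** On $\mathcal E$, the value attained in step 1 is at least $\mathrm{OPT}-3\zeta$.

*Proof.* By (5) and (6), each $g_\alpha$ is plausible for $\alpha$. Therefore $Q_\alpha(q)\ge p$ implies $\overline D_t(q,p)\ge\alpha$.

Take any offer $(p,\phi)$. Label each signal by the largest level $\alpha$ for which type $\theta_\alpha$ buys, or by 0 if there is none. The purchase probability after a signal is at most its label plus $\zeta$. Merge signals with equal labels. Type $\theta_\alpha$ still buys after the merged signal with label $\alpha>0$.

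In case (B), split that signal's posterior into vertices of the polytope
$$\{\mu\in\Delta(\Omega):\mathbb E_\mu v(\theta_\alpha,\omega)\ge p\}.$$
This is a simplex cut by one halfspace, so each vertex has support of size at most two. Split the posterior with label 0 into point masses.

In both cases, $\overline D_t(q,p)$ is now at least the label at every signal. The objective is therefore at least the original revenue minus $\zeta$. Rounding the price down and optimizing approximately lose at most $2\zeta$ more. ∎

### 3.4 Counting overestimates

**Lemma 9.** On $\mathcal E$, for every chart, every $b\in[\varepsilon^2,\varepsilon]$ and every $\Delta\in[\varepsilon,1]$, the number of rounds on that chart with
$$\overline D_t(q_t,\bar p_t)-D(q_t,\bar p_t-b)>\Delta \tag{8}$$
is $O(\Lambda^5/(b\Delta^2))$.

*Proof.* Let $J=\lceil\Lambda\rceil$. By (4), there is a multiple $\tau$ of $\zeta$ in $[\Delta/(8J),\Delta/(4J)]$.

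*Step 1: assign each round to a class.* Consider a round satisfying (8), and put $\alpha_0=D(q_t,\bar p_t-b)$. The interval $(\alpha_0,\alpha_0+\Delta]$ contains at least $2J+1$ consecutive multiples of $\tau$, all of which are levels. On these levels, the depth
$$d(\alpha)=\bar p_t-Q_\alpha(q_t)$$
is nondecreasing, and it lies in $(b,1]$ by (5).

Since $(17/16)^J\ge T\ge1/b$, some three consecutive multiples satisfy $d(\alpha+\tau)\le\frac{17}{16}d(\alpha-\tau)$. Thus, for some $\rho\in\{b,2b,4b,\dots\}$,
$$\rho<\bar p_t-Q_\alpha(q_t)\le2\rho,\qquad Q_{\alpha-\tau}(q_t)-Q_{\alpha+\tau}(q_t)\le\rho/8. \tag{9}$$
Assign the round to one such class $(\alpha,\rho)$.

By (8), some line $g^{(t)}$ is plausible for $\alpha$ at time $t$ and has $g^{(t)}(q_t)\ge\bar p_t$. Its error $u_t=g^{(t)}-Q_\alpha$ satisfies $u_t(q_t)>\rho$.

*Step 2: each round has few conflicts.* Say that $t$ *conflicts* with an earlier round $s$ of its class if $|u_t(q_s)|>\rho/2$. Consider the wedges
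$$W^+=W(g_{\alpha-\tau},\,g^{(t)}-\zeta),\qquad W^-=W(g^{(t)},\,g_{\alpha+\tau}-\zeta).$$
By (5), $D\le\alpha-\tau$ on $W^+$ and $D\ge\alpha+\tau$ on $W^-$. Comparing (6) with the plausibility of $g^{(t)}$ gives $N_t(W^\pm)\le4\Lambda/\tau^2$. By (7),
$$\sum_{s<t:\ c_s=c}\big(\pi_s(W^+)+\pi_s(W^-)\big)\le18\Lambda/\tau^2. \tag{10}$$

Let $s$ be a conflicting round. Use (9) for round $s$, together with $\zeta\le\rho/8$.

- If $u_t(q_s)>\rho/2$, then $W^+$ contains $(q_s,z)$ whenever $z-Q_\alpha(q_s)\in(\rho/4,3\rho/8)$.
- If $u_t(q_s)<-\rho/2$, then $W^-$ contains $(q_s,z)$ whenever $Q_\alpha(q_s)-z\in(\rho/4,3\rho/8)$.

In either case, the corresponding discounts $\bar p_s-z$ form an interval of length $\rho/8$ inside $[0,3\rho]$. So $s$ contributes at least $\rho f(3\rho)/8$ to (10). It follows that $t$ conflicts with at most
$$M_\rho=\left\lfloor\frac{144\Lambda}{\tau^2\rho f(3\rho)}\right\rfloor=O\!\left(\frac{\Lambda}{\tau^2}\Big(\frac\varepsilon\rho+\frac\rho\varepsilon\Big)\right)$$
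earlier rounds.

*Step 3: each class is small.* Color the rounds of a class greedily, in time order, with $M_\rho+1$ colors so that conflicting rounds get different colors.

Consider a round $t$ that is not the first of its color. Let $I$ be the convex hull of the earlier points $q_s$ of that color. Then $|u_t|\le\rho/2$ on $I$, whereas $u_t(q_t)>\rho$. The affine function $u_t$ has absolute slope at most $\min\{2,\rho/|I|\}$. Hence
$$\operatorname{dist}(q_t,I)\ge\max\{\rho/4,\ |I|/2\}.$$
The hull therefore has length at least $\rho/4$ after two points, and each later point multiplies its length by at least $3/2$. Each color is used $O(\Lambda)$ times. So the class has size
$$O\!\left(\frac{\Lambda^2}{\tau^2}\Big(\frac\varepsilon\rho+\frac\rho\varepsilon\Big)\right). \tag{11}$$

*Step 4: sum over classes.* Put $Q_{\alpha'}\equiv1$ for $\alpha'\le0$, and define
$$G_\alpha=\sum_{q\in\{0,1\}}\big(Q_{\alpha-9J\tau}(q)-Q_\alpha(q)\big).$$
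Telescoping over the multiples of $\tau$ gives $\sum_\alpha G_\alpha\le18J$.

For a round in class $(\alpha,\rho)$ we have $\alpha-9J\tau<\alpha_0$. By (5), $\bar p_t-b\le Q_{\alpha-9J\tau}(q_t)$. Hence a nonempty class has $b\le\rho\le b+G_\alpha$.

There are at most $1/\tau\le8J/\varepsilon$ values of $\alpha$. Summing geometric series in $\rho$ and using $b\le\varepsilon$, we obtain
$$\sum_{(\alpha,\rho)\text{ nonempty}}\Big(\frac\varepsilon\rho+\frac\rho\varepsilon\Big)\le\sum_\alpha\Big(\frac{4\varepsilon}b+\frac{2G_\alpha}\varepsilon\Big)\le\frac{68J}{b}.$$
Together with (11) and $1/\tau\le8J/\Delta$, this proves the lemma. ∎

### 3.5 Regret

Define
$$S(b)=\sum_t\big[\overline D_t(q_t,\bar p_t)-D(q_t,\bar p_t-b)\big]_+ ,$$
where each term is evaluated on chart $c_t$. This function is nonincreasing in $b$ and is at most $T$. Integrate Lemma 9 over $\Delta$ and sum over charts. On $\mathcal E$, this gives
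$$S(b)\le\varepsilon T+O\!\left(\frac{n\Lambda^5}{b\varepsilon}\right)\qquad(\varepsilon^2\le b\le\varepsilon).$$
Split the integral of $Sf$ at $\varepsilon^2$ and $\varepsilon$. Use $f\le1/\varepsilon$ on the first two pieces and $S(b)\le S(\varepsilon)$ on the last. On $\mathcal E$,
$$\int_0^\infty S(b)f(b)\,db\le2\varepsilon T+O(n\Lambda^6/\varepsilon^2)=O(\varepsilon\Lambda T).$$

The expected price reduction in each round is at most
$$\mathbb E\min\{\delta_t,1\}=\varepsilon\ln(1+1/\varepsilon)\le\varepsilon\Lambda .$$
Finally, $\delta_t$ is independent of the past and of $(c_t,q_t)$. Lemma 8 and $\mathbb P(\mathcal E)\ge1-1/T$ therefore give
$$R_T\le4+\varepsilon\Lambda T+\mathbb E\int_0^\infty S(b)f(b)\,db=O\big(n^{1/3}T^{2/3}\Lambda^{8/3}\big).$$
This proves Theorem 2. ∎

## 4. Lower bound: proof of Theorem 3

**Instances.** Let $n=m-1$ and $\Omega=\{0,\dots,n\}$. Set $\lambda(0)=1/2$ and $\lambda(i)=1/(2n)$ for $i\ge1$. Types are uniform, and we call $\alpha=1-\theta$ the customer's rank. Put
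$$K=\lceil8(T/n)^{1/3}\rceil,\qquad h=\frac1{16K},\qquad Q(\alpha)=\min\Big\{1,\frac1{4\alpha}\Big\}.$$
Cut $[1/4,1/2]$ into equal open intervals $I_1,\dots,I_K$. Let $b_k(\alpha)=\frac12\operatorname{dist}(\alpha,\mathbb R\setminus I_k)$, a tent of height $h$, and let $b_0=0$.

Choose $k_1,\dots,k_n$ independently. Each is 0 with probability $1/2$, and otherwise uniform on $\{1,\dots,K\}$. Define
$$v(1-\alpha,0)=0,\qquad v(1-\alpha,i)=Q(\alpha)+b_{k_i}(\alpha)\quad(i\ge1).$$
Each function $Q+b_k$ is nonincreasing and 5-Lipschitz, and takes values in $[0,1]$. Its slope on $[1/4,1/2]$ is at most $-1/2$.

**The benchmark.** Let $\alpha_i$ be the midpoint of $I_{k_i}$, or $1/2$ if $k_i=0$. Let $w_i=v(1-\alpha_i,i)\in[1/2,1]$.

Post price $1/2$, and let signal $i$ pool quality $i$ with mass $(2w_i-1)/(2n)$ of quality 0. These masses sum to at most $1/2$, and the remainder gets its own signal. Signal $i$ has probability $w_i/n$ and sells to every rank at most $\alpha_i$. Therefore
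$$\mathbb E\,\mathrm{OPT}\ge\mathbb E\,\frac1{2n}\sum_i\alpha_iw_i\ge\frac18+\frac h{16}. \tag{12}$$

**The learner's revenue.** For a posterior $\mu$ with $\mu(0)<1$, let $\nu_i=\mu(i)/(1-\mu(0))$ for $i\ge1$. Say that $(\mu,p)$ *probes* $k\ge1$ if $p/(1-\mu(0))\in Q(I_k)$. If $\mu(0)=1$, set $\nu=0$ and say that nothing is probed. These definitions do not depend on the instance.

The tents vanish at the endpoints of the intervals. Hence the purchase probability $D$ lies in $I_k$ exactly when $(\mu,p)$ probes $k$. If $D>0$, the customer of rank $D$ buys, by continuity. Since $\alpha Q(\alpha)\le1/4$ for all $\alpha$,
$$pD\le\sum_{i\ge1}\mu(i)\Big(\frac14+\frac h2\mathbf 1\{(\mu,p)\text{ probes }k_i\}\Big).$$
Let $\mu_t$ be the posterior in round $t$. For $k\ge1$, define
$$X_{ik}=\sum_t\mathbb E\big[\mu_t(i)\mathbf 1\{(\mu_t,p_t)\text{ probes }k\}\mid p_t,\phi_t\big].$$
Posteriors average to the prior, so $\sum_kX_{ik}\le T/(2n)$ always. By (12), the regret averaged over instances is at least
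$$\frac{hT}{16}-\frac h4\sum_i\mathbb E[X_{i,k_i}\mid k_i\ne0]. \tag{13}$$

**Information.** Fix $i$ and all indices other than $k_i$. Let $P_k$ be the law of the transcript when $k_i=k$.

The purchase probabilities under $P_0$ and $P_k$ agree unless the round probes $k$. If it does, both lie in $[1/4,1/2]$, and the slope bound shows that they differ by at most $2h\nu_i$. Their Bernoulli divergence is then at most $\frac{16}3(2h\nu_i)^2\le22h^2\nu_i$.

Let $Y_i=\sum_t\nu_{t,i}$. The chain rule gives
$$\sum_{k=1}^K\mathrm{KL}(P_0\|P_k)\le22h^2\,\mathbb E_{P_0}Y_i .$$
Apply Pinsker's inequality to $X_{ik}\in[0,T/(2n)]$. Average over $k$ and the other indices, using Jensen's inequality:
$$\mathbb E[X_{i,k_i}\mid k_i\ne0]\le\frac T{2nK}+\frac T{2n}\sqrt{\frac{11h^2\,\mathbb E[Y_i\mid k_i=0]}K}.$$
Since $\sum_iY_i\le T$ and $\mathbb P(k_i=0)=1/2$, we have $\sum_i\mathbb E[Y_i\mid k_i=0]\le2T$. Using $K\ge8$ and $K^3\ge512T/n$, we conclude that
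$$\sum_i\mathbb E[X_{i,k_i}\mid k_i\ne0]\le\frac T{2K}+\frac T2\sqrt{\frac{22h^2T}{nK}}\le\frac T8 .$$
Thus (13) is at least $hT/32=T/(512K)$. Since $K\le9(T/n)^{1/3}$, the theorem follows. ∎

**The order on types cannot be dropped from Theorem 1.** Regard every value vector in this construction as a type in one known, unordered type space. Then the valuation function is known and only the type distribution is unknown. Taking $m=T+1$ forces linear regret.

## 5. Remaining gaps

Theorem 1 is tight up to a constant when $V$ is bounded, and Theorem 2(A) is tight up to logarithms. We do not know whether the logarithmic factor in Theorem 1 is needed when $V$ is unbounded. For unknown nonlinear valuations, our bounds leave the exponent of $m$ between $1/3$ and $2/3$.
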